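\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\bsb}{\boldsymbol}
\newcommand{\CVD}{\hfill$\square$\medskip}

\title{Pellarin's $L$-values in positive characteristic\\ by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\noindent\textbf{Abstract.} We give a short proof of Pellarin's formula for
$L(\chi_t,1)$. Each Taylor coefficient of the formula says only that a certain number
of cosets is divisible by $q$. The sole analytic input is the logarithmic derivative of
the exponential of a lattice. The same count gives Pellarin's theorems on
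$L(\chi_t,\alpha)$ for $\alpha\equiv1\pmod{q-1}$ and on vectorial Eisenstein series of
weight one.
\end{small}

\section{Introduction, results}

Let $A=\FF_q[\theta]$, let $A^+$ be its subset of monic polynomials, and put
$K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$. We write $\CC_\infty$ for a completed
algebraic closure of $K_\infty$, with $|\theta|=q$. The Tate algebra $\TT$ consists of
the series $\sum c_nt^n\in\CC_\infty[[t]]$ with $c_n\to0$. It is complete for the norm
$\|\sum c_nt^n\|=\max|c_n|$, and it carries the continuous ring endomorphism
$\tau\sum c_nt^n=\sum c_n^qt^n$. For $a\in A$ put $\chi_t(a)=a(t)\in\FF_q[t]$. In
\cite{Pe}, Pellarin attached to every integer $\alpha>0$ the series
$$L(\chi_t,\alpha)=\sum_{a\in A^+}\chi_t(a)a^{-\alpha}\in\TT.$$

Its value at $\alpha=1$ is expressed through Carlitz's exponential
$$e_\Car(x)=\sum_{i\geq0}\frac{x^{q^i}}{d_i},\qquad d_0=1,\quad
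d_i=(\theta^{q^i}-\theta)d_{i-1}^q,$$
a generator $\pit$ of its kernel $\pit A$, and the function of Anderson and Thakur
\cite{AT}
$$s_\Car=\sum_{n\geq0}e_\Car\left(\frac{\pit}{\theta^{n+1}}\right)t^n.$$
Our purpose is to prove the main theorem of \cite{Pe} directly from these definitions.

\begin{Theorem}[Pellarin]\label{main}
The series $s_\Car$ is invertible in $\TT$, and
$$L(\chi_t,1)=-\frac{\pit}{(t-\theta)s_\Car}.$$
\end{Theorem}

As an identity of power series, this is valid on the whole disc $|t|<q$, where
$L(\chi_t,1)$ and $s_\Car$ converge.

The proof can be summarised at once. Put $b=\theta^{n+1}$. The coefficient of $t^n$ in
$-\pit^{-1}s_\Car L(\chi_t,1)$ is the sum of $e_\Car(\pit a/b)/(\pit a)$ over the non-zero
$a\in A$. Every non-zero class modulo $b$ contributes exactly $1/b$ to this sum, and the
zero class contributes nothing. There are $q^{n+1}-1$ non-zero classes, so the sum is
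$-1/b$, which is the coefficient of $t^n$ in $1/(t-\theta)$.

Translating the classes gives the next result.

\begin{Theorem}[Pellarin]\label{alpha}
For every positive integer $\alpha\equiv1\pmod{q-1}$, the series
$$\lambda_\alpha=\pit^{-\alpha}(t-\theta)s_\Car L(\chi_t,\alpha)$$
is a non-zero element of $\FF_q(t,\theta)$.
\end{Theorem}

\noindent\emph{The identity for vectorial Eisenstein series.}
In \cite{Pe}, Theorem \ref{main} is extracted from an identity on
$\Omega=\CC_\infty\setminus K_\infty$, which we also recover. For $z\in\Omega$, let
$\sum_i\beta_i(z)x^{q^i}$ be the exponential of the lattice $Az+A$, and set
$$\bsb{s}_1=\sum_{i\geq0}\frac{\beta_i(z)z^{q^i}}{\theta^{q^i}-t},\qquad
\bsb{s}_2=\sum_{i\geq0}\frac{\beta_i(z)}{\theta^{q^i}-t},\qquad
\bsb{d}_j=\frac{\pit\,\bsb{s}_j}{s_\Car}\quad(j=1,2),$$
$$\bsb{e}_1=\sideset{}{'}\sum_{c,d\in A}\frac{\chi_t(c)}{cz+d},\qquad
\bsb{e}_2=\sideset{}{'}\sum_{c,d\in A}\frac{\chi_t(d)}{cz+d}.$$
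A dash always means that the zero index is left out. Put $u(z)=1/e_\Car(\pit z)$. The
Drinfeld cusp forms of weight $q+1$ and type $1$ for $\mathbf{GL}_2(A)$ make up a space
of dimension one, with a generator $h=-u+\cdots$ \cite[\S5]{Ge}.

\begin{Theorem}[Pellarin]\label{eisenstein}
For every $z\in\Omega$ we have in $\TT$, hence for all $|t|\leq1$:
\begin{align*}
L(\chi_t,1)^{-1}\bsb{e}_1&=-(t-\theta)s_\Car\,(\tau\bsb{d}_2)\,h,\\
L(\chi_t,1)^{-1}\bsb{e}_2&=(t-\theta)s_\Car\,(\tau\bsb{d}_1)\,h.
\end{align*}
\end{Theorem}

These three statements are Theorems 1, 3 and 4 of the July 2011 preprint of \cite{Pe}.

\medskip

\noindent\emph{Earlier proofs.}
Pellarin's first proof rests on deformations of vectorial modular forms. The published
version of \cite{Pe} contains a second one, based on Anderson's log-algebraicity theorem
\cite{An}. The elementary approach is due to Perkins \cite{Pk1,Pk2}. He interpolates
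$\chi_t$ on the polynomials of bounded degree by means of Carlitz's polynomials, lets the
degree tend to infinity, and identifies the limit using the product expansions of $\pit$
and $s_\Car$. Theorem \ref{main} is also a special case of a class number formula
\cite{APT}, and of Ferraro's results on shtuka functions \cite{Fe1} and on adjoint
Drinfeld modules \cite{Fe2}.

The work closest to ours is that of Hu, Yau and Yu \cite{HYY1,HYY2} on rank one modules
over arbitrary curves. There the counterpart of $\pit^{-1}s_\Car L(\chi_t,1)$ is a
differential form. They identify it by its divisor and a residue, and they compute its
residue pairing with a fraction $c/b$ as a trace over the non-zero $b$-torsion points
\cite[Theorem C]{HYY2}. For $c=1$, their trace formula amounts to the rank one case of
our formula (\ref{coefficient}). For the lattice $\pit A$, (\ref{coefficient}) can also
be read as the simplest of Anderson's log-algebraic identities. Splitting a value at $1$
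into residue classes is the classical cotangent method, used in this setting in \cite{An}.

The identities below are therefore known, and our contribution is the route to them. Over
$\FF_q[\theta]$ the case $c=1$, where the trace is a mere count, is already the whole of
Theorem \ref{main}. We need no modular forms, divisors, duality or difference equations
to prove it. Compared with the elementary approach, we also dispense with interpolation,
with the evaluation of partial sums, and with the product expansions of $\pit$ and
$s_\Car$. Since the count works for every coset and in every rank, it leads to Theorems
\ref{alpha} and \ref{eisenstein} as well.

\section{Lattices and their cosets}

In this section $\Lambda\subset\CC_\infty$ is a lattice of rank $r\geq1$, that is, a free
$A$-submodule of rank $r$ with finitely many points in each disc. We use the following
textbook facts \cite[Chapters 3 and 4]{Go}. The exponential
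$$e(x)=x\sideset{}{'}\prod_{\mu\in\Lambda}\left(1-\frac{x}{\mu}\right)
=\sum_{i\geq0}\beta_ix^{q^i},\qquad\beta_0=1,$$
is entire and $\FF_q$-linear with kernel $\Lambda$, and $e=e_\Car$ when $\Lambda=\pit A$.
As $e'=1$, the logarithmic derivative of the product reads
\begin{equation}\label{cot}
\frac{1}{e(x)}=\sum_{\mu\in\Lambda}\frac{1}{x+\mu},\qquad x\notin\Lambda.
\end{equation}
All the series below have terms tending to zero in $\CC_\infty$ or in $\TT$. The norms
being ultrametric, the terms may be reordered and grouped at will.

\subsection{The count}

Put $\sigma(x)=e(x)/x$ for $x\neq0$, and $\sigma(0)=1$.

\begin{Lemma}\label{count}
The sum of $\sigma$ over any coset of $\Lambda$ in $\CC_\infty$ is $1$. For non-constant
$b\in A$, its sum over any coset of $b^{-1}\Lambda$ is $0$.
\end{Lemma}

\noindent\emph{Proof.} On $\Lambda$ itself, the only non-zero term is $\sigma(0)=1$. On
any other coset of $\Lambda$ the function $e$ is a non-zero constant, and the sum is $1$
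by (\ref{cot}). A coset of $b^{-1}\Lambda$ is a disjoint union of $q^{r\deg b}$ cosets of
$\Lambda$, and $q^{r\deg b}=0$ in $\CC_\infty$.\CVD

\subsection{The function $f$}

For $w\in\CC_\infty$, Anderson's generating function is
$$f(w)=\sum_{n\geq0}e\left(\frac{w}{\theta^{n+1}}\right)t^n\in\TT.$$
It is $\FF_q$-linear in $w$, and a shift of the index gives $f(\theta w)=e(w)+tf(w)$.
Since $e$ vanishes on $\Lambda$, we get the well-known rule (compare \cite{Pe})
\begin{equation}\label{linear}
f(a\mu)=\chi_t(a)f(\mu),\qquad a\in A,\quad\mu\in\Lambda.
\end{equation}
In particular $f$ is bounded on $\Lambda$, because $\|\chi_t(a)\|\leq1$. The lattice sums
in the next two propositions therefore converge in $\TT$, and can be computed one
coefficient at a time.

\begin{Proposition}\label{key}
We have
$$\sideset{}{'}\sum_{\mu\in\Lambda}\frac{f(\mu)}{\mu}=\frac{1}{t-\theta}.$$
\end{Proposition}

\noindent\emph{Proof.} Put $b=\theta^{n+1}$. By Lemma \ref{count}, the coefficient of
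$t^n$ on the left is
\begin{equation}\label{coefficient}
\sideset{}{'}\sum_{\mu\in\Lambda}\frac{e(\mu/b)}{\mu}
=\frac1b\sideset{}{'}\sum_{x\in b^{-1}\Lambda}\sigma(x)=-\frac{\sigma(0)}{b}=-\frac1b.
\end{equation}
This is also the coefficient of $t^n$ on the right.\CVD

Nothing more is needed for Theorem \ref{main}.

\subsection{Two variants}

The following identities serve only for Theorems \ref{alpha} and \ref{eisenstein}. The
first is due to Perkins \cite[Theorem 1.1]{Pk2} for $\Lambda=\pit A$; see also
\cite[Theorem D]{HYY2}. The second, like Proposition \ref{key} in arbitrary rank, was
obtained by Ferraro \cite{Fe2} from his duality theory.

\begin{Proposition}\label{variants}
For $w\notin\Lambda$ we have
\begin{equation}\label{shifted}
\sideset{}{'}\sum_{\mu\in\Lambda}\frac{f(\mu)}{w-\mu}=\frac{f(w)}{e(w)}.
\end{equation}
If $r\geq2$, we also have
\begin{equation}\label{twisted}
\sideset{}{'}\sum_{\mu\in\Lambda}\frac{\tau(f(\mu))}{\mu}=0.
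\end{equation}
\end{Proposition}

\noindent\emph{Proof.} Again put $b=\theta^{n+1}$. The coefficient of $t^n$ in
$\sum_{\mu\in\Lambda}f(w-\mu)/(w-\mu)$ is $b^{-1}$ times the sum of $\sigma$ over
$w/b+b^{-1}\Lambda$, so it vanishes by Lemma \ref{count}. Writing
$f(w-\mu)=f(w)-f(\mu)$ and using (\ref{cot}), we get (\ref{shifted}).

By the first assertion of Lemma \ref{count}, the coefficient of $t^n$ on the left of
(\ref{twisted}) is
$$\frac1b\sum_{x\in b^{-1}\Lambda}e(x)^{q-1}\sigma(x)=\frac1b\sum_{v\in V}v^{q-1},$$
where $V=e(b^{-1}\Lambda)\cong b^{-1}\Lambda/\Lambda$ has dimension $m=r(n+1)\geq2$ over
$\FF_q$. Write $v=c_1v_1+\cdots+c_mv_m$ in a basis and expand $v^{q-1}$. As $m\geq2$, in
every monomial some $c_j$ has an exponent $k$ with $0\leq k<q-1$. For such $k$ we have
$\sum_{c\in\FF_q}c^k=0$, so the sum over $V$ vanishes.\CVD

Finally, inserting the power series of $e$ in the definition of $f$ and summing over $n$
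gives
\begin{equation}\label{expansion}
f(w)=\sum_{i\geq0}\frac{\beta_iw^{q^i}}{\theta^{q^i}-t}.
\end{equation}

\section{Proof of the Theorems}

\noindent\emph{Proof of Theorem \ref{main}.} Take $\Lambda=\pit A$, so that
$f(\pit)=s_\Car$. By Proposition \ref{key} and (\ref{linear}),
$$\frac{1}{t-\theta}=\frac{s_\Car}{\pit}\sideset{}{'}\sum_{a\in A}\frac{\chi_t(a)}{a}
=-\frac{s_\Car}{\pit}L(\chi_t,1).$$
The last equality holds because $\chi_t(a)/a$ does not change when $a$ is multiplied by
one of the $q-1$ elements of $\FF_q^\times$. Thus $(t-\theta)s_\Car L(\chi_t,1)=-\pit$,
and all three factors are invertible in $\TT$.\CVD

\noindent\emph{Proof of Theorem \ref{alpha}.} Keep $\Lambda=\pit A$ and let
$0<|w|<|\pit|$. In (\ref{shifted}), expand
$1/(w-\mu)=-\sum_{\alpha\geq1}w^{\alpha-1}\mu^{-\alpha}$. By (\ref{linear}),
$$\sideset{}{'}\sum_{\mu\in\Lambda}\frac{f(\mu)}{\mu^\alpha}
=\pit^{-\alpha}s_\Car L(\chi_t,\alpha)\sum_{c\in\FF_q^\times}c^{1-\alpha},$$
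and the last sum is $-1$ if $\alpha\equiv1\pmod{q-1}$ and $0$ otherwise. With
(\ref{expansion}), this yields
$$\frac{e_\Car(w)}{w}\sum_{\substack{\alpha\geq1\\ \alpha\equiv1\bmod(q-1)}}
\lambda_\alpha w^{\alpha-1}
=(t-\theta)\sum_{i\geq0}\frac{w^{q^i-1}}{d_i(\theta^{q^i}-t)}.$$
Being true for all small $w\neq0$, this is an identity of power series in $w$. The
right-hand side lies in $K(t)[[w]]$ and $e_\Car(w)/w$ lies in $1+wK[[w]]$. Hence every
$\lambda_\alpha$ lies in $K(t)=\FF_q(t,\theta)$. It is non-zero because $s_\Car\neq0$ and
$\|L(\chi_t,\alpha)-1\|<1$.\CVD

\noindent\emph{Proof of Theorem \ref{eisenstein}.} Take $\Lambda=Az+A$ and write
$L=L(\chi_t,1)$. By (\ref{expansion}) and (\ref{linear}), we have
$f(cz+d)=\chi_t(c)\bsb{s}_1+\chi_t(d)\bsb{s}_2$. So (\ref{twisted}) and the image under
$\tau$ of Proposition \ref{key} read
$$\bsb{e}_1\,\tau\bsb{s}_1+\bsb{e}_2\,\tau\bsb{s}_2=0,\qquad
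\tau\bsb{e}_1\,\tau\bsb{s}_1+\tau\bsb{e}_2\,\tau\bsb{s}_2=\frac{1}{t-\theta^q}.$$
Elimination gives
\begin{equation}\label{cramer}
\bsb{e}_1=(t-\theta^q)D\,\tau\bsb{s}_2,\qquad
\bsb{e}_2=-(t-\theta^q)D\,\tau\bsb{s}_1,
\end{equation}
where $D$ is the following determinant, of a kind studied in \cite{Pe,PP}:
$$D=\bsb{e}_1\,\tau\bsb{e}_2-\bsb{e}_2\,\tau\bsb{e}_1
=\sideset{}{'}\sum_{c,d\in A}\ \sideset{}{'}\sum_{c',d'\in A}
\frac{\chi_t(cd'-c'd)}{(cz+d)(c'z+d')^q}.$$

We compute $D$ by showing that it is a cusp form. Put $|z|_i=\inf_{x\in K_\infty}|z-x|$.
For $R\geq1$, on the set where $|z|\leq R$ and $|z|_i\geq R^{-1}$, we have
$|cz+d|\geq R^{-2}\max(|c|,|d|)$. The series thus converges uniformly on these sets, and
$D$ is holomorphic on $\Omega$ for each fixed $t$ with $|t|\leq1$. Let
$\gamma\in\mathbf{GL}_2(A)$ have lower row $(c_0,d_0)$. Multiplying the rows $(c,d)$ and
$(c',d')$ by $\gamma$ multiplies $cd'-c'd$ by $\det\gamma\in\FF_q^\times$, so
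$$D(\gamma(z))=(\det\gamma)^{-1}(c_0z+d_0)^{q+1}D(z).$$

Now let $|z|_i\to\infty$. By (\ref{cot}) we have $|\pit u(z)|\leq|z|_i^{-1}$, so that
$u=u(z)\to0$. Once $|u|<q^{-1}$, the relation
$e_\Car(\theta x)=\theta e_\Car(x)+e_\Car(x)^q$ gives $|u(\theta^kz)|=|u|^{q^k}$ by
induction on $k$. The linearity of $e_\Car$ then gives $|u(cz)|=|u|^{|c|}$ for all
non-zero $c\in A$. Summing over $d$ by (\ref{cot}), we find, for the norm of $\TT$,
$$\bsb{e}_1=\pit\sideset{}{'}\sum_{c\in A}\chi_t(c)u(cz)=-\pit u+O(|u|^q),
\qquad\tau\bsb{e}_1=O(|u|^q).$$
In $\bsb{e}_2$, the terms with $c=0$ add up to $-L$ and the others have norm at most
$|z|_i^{-1}$. Hence $\bsb{e}_2\to-L$ and $D/u\to\pit\,\tau L$.

For each $t$ with $|t|\leq1$, the function $D$ is therefore a cusp form of weight $q+1$
and type $1$, and comparison with $h=-u+\cdots$ gives $D=-\pit(\tau L)h$. By Theorem
\ref{main}, $(t-\theta^q)\tau L=-\tau(\pit/s_\Car)$. So (\ref{cramer}) becomes
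$$\bsb{e}_1=\pit h\,\tau\bsb{d}_2,\qquad\bsb{e}_2=-\pit h\,\tau\bsb{d}_1,$$
and it remains to substitute $\pit=-(t-\theta)s_\Car L$.\CVD

\noindent\emph{Remark.} Theorem \ref{main} is often quoted in the form
$$L(\chi_t,1)=\prod_{i\geq1}\frac{\theta^{q^i}-t}{\theta^{q^i}-\theta},$$
which \cite{Pe} deduces from the product expansions of $\pit$ and $s_\Car$. This form too
has a proof of a few lines, independent of everything above. Moore's identity
\cite[\S1.3]{Go} states that
$$\prod_{\substack{a=a_0+\cdots+a_d\theta^d\\ a\in A^+,\ \deg a\leq d}}
(a_0x_0+\cdots+a_dx_d)=\det\big(x_j^{q^i}\big)_{0\leq i,j\leq d}.$$
Take logarithmic derivatives along $\sum_jt^j\partial/\partial x_j$. This derivation kills
$q$-th powers, so on the right it only affects the row $i=0$. Setting $x_j=\theta^j$ then
leaves a quotient of two Vandermonde determinants:
$$\sum_{\substack{a\in A^+\\ \deg a\leq d}}\frac{\chi_t(a)}{a}
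=\frac{\mathrm{Vand}(t,\theta^q,\ldots,\theta^{q^d})}
{\mathrm{Vand}(\theta,\theta^q,\ldots,\theta^{q^d})}
=\prod_{i=1}^d\frac{\theta^{q^i}-t}{\theta^{q^i}-\theta}.$$
Letting $d\to\infty$ gives the product. The finite identity also follows from Perkins'
interpolation formula \cite{Pk2}, and a formal logarithmic derivative is used for related
sums in \cite{Pk1}.

\end{document}
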